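# Optimal limits on resonant neutrino spin oscillations in transversal matter currents with nonstandard interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study neutrino spin and spin-flavor oscillations in a medium with any number of currents, for $N$ Dirac or Majorana flavors and with nonstandard interactions (NSI). In such a medium a resonance can reverse the helicity completely on individual trajectories. For a homogeneous medium whose current has a fixed axis and a definite sign, we prove a nonperturbative inequality that limits the conversion integrated over directions. It holds for any time dependence, including nonlinear feedback, and its constant is the best possible. A second inequality covers three-dimensional flows. An exact solution shows that tuned non-commuting NSI can evade both. For the parameters of a binary neutron star merger, the first inequality limits the converted fraction of an isotropic flux to $10^{-6}$.

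## 1. Introduction

Flavor oscillations show that neutrinos have mass, and a massive neutrino can change its helicity. Studenikin [1] found that no magnetic field is needed for this: a matter current or polarization transversal to the neutrino momentum is enough. Quantum treatments are given in [2–5]. Recently Kozlovskaya and Studenikin [6] obtained two-level probabilities for two flavors in a uniform neutron stream with NSI and applied them to a neutron star merger.

In one uniform stream the effect is small, because it is a Wigner rotation of the helicity defined in the rest frame of the matter [7] (see also [8]). A large effect requires a resonance. One can occur when the components of the medium move differently or are polarized [9].

Vlasenko, Fuller and Cirigliano [10] showed in a one-flavor model that neutrino self-interactions can hold the system on resonance. Single-angle calculations for supernovae [11] and mergers [4] found no significant conversion for allowed masses. Purcell et al. [12] scanned all directions in a merger snapshot and found adiabatic resonances only in very narrow solid angles. These conclusions rest on particular profiles and on local adiabaticity estimates. They leave open whether another profile, feedback or NSI could convert a sizable part of the flux.

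In this work we answer that question for two wide classes of media, without a two-level reduction and without an adiabatic approximation. The converted fraction is limited by $(m/2E)^2$ times the column of the current, even when resonances are present. To our knowledge these limits are new. The first proof adapts the trace formulas of Zakharov and Shabat [13], with the neutrino direction as the spectral parameter. The second combines the sublevel-set argument of van der Corput [14] with spectral averaging in the spirit of Wegner [15].

## 2. The equations of evolution

Forward scattering through vector and axial interactions is described by

$$
L_{\rm int}=-\sum_{\alpha\beta}A^\mu_{\alpha\beta}\,\bar\nu_\alpha\gamma_\mu P_L\nu_\beta ,\qquad A^\mu=\sum_f C_f\,j_f^\mu . \tag{1}
$$

The $j_f^\mu$ are the vector and axial currents of the background. The Hermitian $N\times N$ matrices $C_f$ contain the standard couplings and the NSI. Background neutrinos add a further Hermitian matrix four-vector, so we treat $A^\mu=(A^0,\mathbf A)$ as a general one.

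Consider a neutrino of energy $E$ moving along the unit vector $\mathbf n$. In the mass basis its negative and positive helicity amplitudes $\psi=(\psi_-,\psi_+)^T$ obey $i\dot\psi=H\psi$, with [3–5]

$$
H=\begin{pmatrix}\Lambda+V&B\\ B^\dagger&\Lambda-\eta V^T\end{pmatrix},\qquad V=A^0-\mathbf n\cdot\mathbf A,\qquad B=A_\perp\kappa+\eta\,\kappa A_\perp^T . \tag{2}
$$

The notation is as follows:

- $\eta=0$ for Dirac and $\eta=1$ for Majorana neutrinos;
- $\kappa={\rm diag}(m_i/2E)$ and $\Lambda={\rm diag}(m_i^2/2E)$;
- $A_\perp=(\mathbf e_1+i\mathbf e_2)\cdot\mathbf A$, where $(\mathbf e_1,\mathbf e_2,\mathbf n)$ is a right-handed orthonormal frame;
- $\|X\|$ is the operator norm, $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$, and $\|X\|_2^2=\langle X,X\rangle$.

All results below concern this standard Hamiltonian, with straight trajectories and no collisions or magnetic moments.

Let $S$ be the evolution operator, and let $p_1,\dots,p_N$ be the eigenvalues of $S_{+-}^\dagger S_{+-}$. Then

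$$
\sum_jp_j=\sum_{\alpha\beta}P_{\nu_\alpha^L\to\nu_\beta^R}. \tag{3}
$$

Any left-handed state flips with probability at most $P=\max_jp_j$. A limit on the $p_j$ therefore covers all spin and spin-flavor channels.

We do not use the product formulas (11) and (21) of [6] for $\nu_e^L\to\nu_\mu^R$. At $v_\perp=0$ they reduce to a flavor oscillation probability, whereas $B=0$ and no helicity change occurs.

## 3. Model parameters for a binary neutron star merger

For estimates we take the values of [6] and add a path length:

- neutron density $n=5\times10^{36}\,{\rm cm}^{-3}$ and speed $v=0.067$;
- $E=1$ MeV, $m_1=0$ and $m_2=10^{-2}$ eV, so that $\kappa_2=5\times10^{-9}$;
- $\epsilon_{ee}=0.17$, $\epsilon_{\mu\mu}=1.5$ and $\epsilon_{e\mu}=0.84$, with the neutron coupling multiplied by the matrix $1+\epsilon$;
- $L=20\ {\rm km}\approx1.0\times10^{11}\,{\rm eV}^{-1}$.

The eigenvalues of $1+\epsilon$ are $0.76$ and $2.91$. Those of the current $(G_Fnv/\sqrt2)(1+\epsilon)$ thus lie between $0.016$ eV and $a_{\max}=0.062$ eV. We leave $A^0$ free, so that other components of the medium may produce any resonance.

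The elementary estimate $\sqrt P\le\int\|B\|\,dt$ gives no information here, since $\kappa_2a_{\max}L\approx30$.

## 4. The probability of oscillations for currents along a fixed axis

Let the medium be homogeneous, with $\mathbf A=a(t)\mathbf e_z$ for $0\le t\le T$. The Hermitian matrices $A^0(t)$ and $a(t)$ are piecewise continuous and need not commute. Put $u=\mathbf n\cdot\mathbf e_z$ and $b=a\kappa+\eta\kappa a^T$, and let $a_{\min}(t)$ be the smallest eigenvalue of $a(t)$.

**Theorem 1.** *Suppose that $a(t)$ is positive definite and that $\xi=\sup_t\|b\|/a_{\min}\le1/4$. Then, for any $A^0(t)$,*

$$
-\int_{-1}^{1}\sum_{j}\ln\big(1-p_j(u)\big)\,\frac{du}{1-u^2}\;\le\;2\pi(1+4\xi^2)\,Q, \tag{4}
$$

*where*

$$
Q=(1+\eta)\sum_i\Big(\frac{m_i}{2E}\Big)^2\int_0^Ta_{ii}(t)\,dt . \tag{5}
$$

*The constant $2\pi$ cannot be lowered, for any $N$ and any value of $Q$.*

A negative definite current is covered by reversing the axis. The condition on $\xi$ is very weak: for the model of Sec. 3, $\xi<4\times10^{-8}$.

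### 4.1. Derivation

We assume $\xi>0$, since otherwise $B=0$. Put $s^2=1-u^2$, $H_-=\Lambda+A^0$ and $H_+=\Lambda-\eta A^{0T}$. After a constant rephasing of $\psi_+$,

$$
H=\begin{pmatrix}H_--ua&sb\\ sb^\dagger&H_++\eta ua^T\end{pmatrix}. \tag{6}
$$

We now allow complex $u$, write $y={\rm Im}\,u\ge0$, and define

$$
D(u)=\det S_{++}(T)\,\exp\Big[i\int_0^T{\rm Tr}(H_++\eta ua^T)\,dt\Big]. \tag{7}
$$

The block $S_{++}$ is entire in $(u,s)$ and even in $s$, so $D$ is entire in $u$. Also $D(\pm1)=1$. On $[-1,1]$ unitarity gives $|D|^2=\prod_j(1-p_j)$.

Define the positive operator $\mathcal AX=aX+\eta Xa^T$, so that $b=\mathcal A\kappa$. As long as $S_{++}$ is invertible, the matrix $r=S_{-+}S_{++}^{-1}$ satisfies $r(0)=0$ and

$$
\dot r=-i(H_-r-rH_+)+iu\,\mathcal Ar-is\,(b-rb^\dagger r). \tag{8}
$$

Liouville's formula for the determinant then gives

$$
D=e^{\ell},\qquad \ell(u)=-is\int_0^T\langle b,r\rangle\,dt . \tag{9}
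$$

**Step 1: a region without zeros.** Let $\lambda>0$ satisfy

$$
\xi\,|s+\lambda^2\bar s|\le\lambda y . \tag{10}
$$

For a nonzero solution with $\psi_-(0)=0$, put $q=\lambda^2|\psi_+|^2-|\psi_-|^2$. From (6),

$$
\dot q=2y\big(\psi_-^\dagger a\psi_-+\eta\lambda^2\psi_+^\dagger a^T\psi_+\big)-2\,{\rm Im}\big[(s+\lambda^2\bar s)\,\psi_-^\dagger b\psi_+\big].
$$

Using (10),

$$
\dot q\ge2ya_{\min}\big(|\psi_-|^2-\lambda|\psi_-||\psi_+|\big)\ge-ya_{\min}\,q .
$$

Hence $q$ stays positive. It follows that $S_{++}$ is invertible and $\|r\|<\lambda$ at all times. We use this in three cases.

(a) For real $|u|\ge1$, $s$ is imaginary and (10) holds with $\lambda=1$. Here $\dot q=0$, so $S_{++}^\dagger S_{++}=1+S_{-+}^\dagger S_{-+}$ and $|D|\ge1$.

(b) For $|u|\ge2$ and $y>0$, write $u=\cos(\theta_1-i\theta_2)$ with $\theta_2>0$. Then $|{\rm Re}\,s|=y\coth\theta_2$. Since $\cosh\theta_2\ge|u|\ge2$, we have $\coth\theta_2\le2/\sqrt3$, and (10) holds with $\lambda=1$.

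(c) For $u=iY$ with $Y\ge2$, we have $s=\sqrt{1+Y^2}$, and (10) holds with $\lambda=2\xi$.

On the union of the sets (a) and (b), $\ell$ is therefore a continuous logarithm of $D$. It is analytic in the interior, vanishes at $\pm1$, and is $O(|u|)$ by (9). The function

$$
G(u)=-\frac{\ell(u)}{1-u^2}
$$

is $O(1/|u|)$ at infinity. By (a), ${\rm Re}\,G\ge0$ for real $|u|>1$.

**Step 2: the imaginary axis.** Introduce the norm

$$
|X|_a^2=\langle X,\mathcal AX\rangle=\|a^{1/2}X\|_2^2+\eta\|X(a^T)^{1/2}\|_2^2 .
$$

It has the properties

$$
\int_0^T|\kappa|_a^2\,dt=Q,\qquad |\langle b,X\rangle|\le|\kappa|_a|X|_a,\qquad |rr^\dagger r|_a\le\|r\|^2|r|_a .
$$

Also $\langle r,rb^\dagger r\rangle=\langle b,rr^\dagger r\rangle$. At $u=iY$, Eq. (8) and case (c) give

$$
\frac12\frac{d}{dt}\|r\|_2^2\le-Y|r|_a^2+s(1+4\xi^2)\,|\kappa|_a|r|_a .
$$

We integrate this, using $r(0)=0$ and the Cauchy–Schwarz inequality:

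$$
\Big(\int_0^T|r|_a^2\,dt\Big)^{1/2}\le\frac sY(1+4\xi^2)\sqrt Q .
$$

By (9), $|\ell|\le s^2(1+4\xi^2)Q/Y$, that is,

$$
Y|G(iY)|\le(1+4\xi^2)Q . \tag{11}
$$

**Step 3: the outer contour.** Let $C$ be the upper semicircle from $-2$ to $2$, and let $Y>2$. Integrate $G(u)\,Y^2/(u^2+Y^2)$ along $(-\infty,-2]$, $C$ and $[2,\infty)$, closing the contour above. The pole at $iY$ gives $\pi YG(iY)$. The two real rays contribute a nonnegative real part. Letting $Y\to\infty$ and using (11), we get

$$
{\rm Re}\int_CG\,du\le\pi(1+4\xi^2)Q . \tag{12}
$$

**Step 4: the inner contour.** Let $\Gamma$ run from $-1$ to $-2$, then along $C$, then from $2$ to $1$. Let $h(u)={\rm artanh}\,u$. This function is real on $(-1,1)$ and has ${\rm Im}\,h>0$ in the upper half-plane. Integration by parts and the residue theorem give

$$
\int_{-1}^1\ln|D|\,dh-{\rm Re}\int_\Gamma\ell\,dh=-{\rm Re}\oint h\,\frac{D'}{D}\,du=2\pi\sum_l{\rm Im}\,h(u_l)\ge0 , \tag{13}
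$$

where the $u_l$ are the zeros of $D$ inside the half-disc. The boundary terms vanish because $\ell=O(|u\mp1|)$, while $h$ has only logarithmic singularities. Zeros on $(-1,1)$ are treated by principal values. Their half-residues are purely imaginary and drop out.

The straight parts of $\Gamma$ run leftwards, and ${\rm Re}\,G\ge0$ on them. Therefore

$$
-\int_{-1}^1\frac{\ln|D|}{1-u^2}\,du\le{\rm Re}\int_\Gamma G\,du\le{\rm Re}\int_CG\,du .
$$

Together with (12), this proves (4).

**Step 5: optimality.** Take flavor-universal potentials

$$
a=a_0,\qquad A^0=a_0x_0\,(2t/T-1),\qquad 0<x_0\le1 .
$$

Each mass state is then a two-level system. Its coupling is $(1+\eta)\kappa_ia_0s$, and its splitting changes at the rate $2(1+\eta)a_0x_0/T$. The levels cross when $|u|<x_0$.

Let $a_0T\to\infty$ and $\kappa\to0$ at fixed $Q$ and fixed mass ratios, so that $\xi\to0$. The Landau–Zener formula [16] gives

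$$
-\sum_j\ln(1-p_j)\to\frac{\pi Q\,(1-u^2)}{x_0},\qquad|u|<x_0 . \tag{14}
$$

By Fatou's lemma and (4), the left side of (4) tends to $2\pi Q$. ∎

### 4.2. The converted fraction of the flux

Let the flux have the normalized angular distribution $f(u)$, and let a bar denote the average over it. Since $p\le-\ln(1-p)$,

$$
\overline{\sum_{\alpha\beta}P_{\nu_\alpha^L\to\nu_\beta^R}}\le2\pi(1+4\xi^2)\,Q\,\sup_u\,(1-u^2)f(u). \tag{15}
$$

For an isotropic flux the limit is $\pi(1+4\xi^2)Q$. The example (14) with $Q\ll x_0\ll1$ shows that $\pi$ is optimal.

For a flux that uniformly fills a cone around the axis, $(1-u^2)f\le2$. The limit is then $4\pi(1+4\xi^2)Q$, however narrow the cone.

The theorem does not depend on how $A^0(t)$ and $a(t)$ are produced. It therefore applies to every self-consistent solution for a homogeneous, axially symmetric neutrino gas whose current satisfies the hypothesis. Feedback can hold one direction on resonance, but it cannot raise the integral (4) above the value for a linear sweep, apart from the factor $1+4\xi^2$. A single-angle model does not see this restriction, because its $f$ is a delta function.

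For the model of Sec. 3 with $T=L$, we have $Q\le1.6\times10^{-7}(1+\eta)$. The converted fraction of an isotropic flux is thus at most $5\times10^{-7}$ for Dirac and $10^{-6}$ for Majorana neutrinos.

## 5. The probability of oscillations in three-dimensional flows

Now let the currents vary in space and point in any direction. Consider a probability ensemble of rays of length at most $L$. Along each ray, let $A^\mu$ be continuous and piecewise smooth, with $\|B\|_2\le B_0$. In this section $P$ is also maximized over all segments of the ray, so the points of emission and detection are arbitrary.

The operator $\mathcal LX=VX+\eta XV^T$ is self-adjoint on the space of $N\times N$ matrices. Its eigenvalues are the splittings that the medium induces between the two helicities. Let $\Pi_w$ be its spectral projector on $[-w,w]$, and put

$$
X_\delta=-\mathcal L(\mathcal L^2+\delta^2)^{-1}B .
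$$

We use two conditions, required for all $w,\delta>0$:

$$
{\rm (S)}\quad\overline{\int\|\Pi_wB\|_2\,dt}\le g\,wL,\qquad\qquad{\rm (R)}\quad\int\|\dot X_\delta\|_2\,dt\le K_0\frac{B_0}{\delta}\ \ \text{on each ray}.
$$

Condition (S) limits the share of resonant rays, and (R) limits the number of oscillations of the profile. Both are verified for explicit classes of media below.

**Theorem 2.** *Under (S) and (R), the fraction of rays with $P>p$ is at most $Q_*/p$, where*

$$
Q_*=\frac{5\pi}{2}K\,gB_0L,\qquad K=1+K_0+\frac{\Delta m^2L}{4E}, \tag{16}
$$

*and $\Delta m^2$ is the largest mass-squared difference. If $Q_*\le1$, then $\overline P\le Q_*(1-\ln Q_*)$.*

### 5.1. Derivation

Write $X=X_\delta$, so that $\|X\|_2\le B_0/2\delta$. Make the unitary substitution $\psi=W\tilde\psi$, with

$$
W=\begin{pmatrix}c_1&Xc_2\\-X^\dagger c_1&c_2\end{pmatrix},\qquad c_1=(1+XX^\dagger)^{-1/2},\qquad c_2=(1+X^\dagger X)^{-1/2}.
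$$

The upper right block of $W^\dagger HW-iW^\dagger\dot W$ equals $c_1Rc_2$, where

$$
R=\mathcal LX+B+[\Lambda,X]-XB^\dagger X-i\dot X . \tag{17}
$$

For a normalized left-handed initial state, $|\tilde\psi_+|\le\|X\|$ at the start. This quantity grows at a rate of at most $\|R\|$, and at the end $|\psi_+|\le|\tilde\psi_+|+\|X\|$. Hence

$$
\sqrt P\le\frac{B_0}{\delta}+\int\|R\|\,dt .
$$

Put $z=\|\mathcal LX+B\|_2=\|\delta^2(\mathcal L^2+\delta^2)^{-1}B\|_2$. Then

$$
\|X\|_2^2\le\langle B,(\mathcal L^2+\delta^2)^{-1}B\rangle\le\frac{B_0z}{\delta^2},\qquad\|[\Lambda,X]\|_2\le\frac{\Delta m^2}{2E}\,\frac{B_0}{2\delta}.
$$

With (R) we obtain, on every ray,

$$
\sqrt P\le\frac{KB_0}{\delta}+\Big(1+\frac{B_0^2}{\delta^2}\Big)Z,\qquad Z=\int z\,dt . \tag{18}
$$

Let $\chi(w)=\delta^2/(w^2+\delta^2)$. Since $\chi(\mathcal L)=\int_0^\infty(-\chi'(w))\,\Pi_w\,dw$, condition (S) gives

$$
\overline Z\le gL\int_0^\infty(-\chi')\,w\,dw=\frac\pi2\,gL\delta . \tag{19}
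$$

For $0<p\le1$ choose $\delta=2KB_0/\sqrt p$, which is at least $2B_0$. By (18), $P>p$ requires $Z>2\sqrt p/5$. Markov's inequality and (19) limit the fraction of such rays to $Q_*/p$. Integrating $\min(1,Q_*/p)$ over $0<p\le1$ gives the limit on $\overline P$. ∎

### 5.2. Standard interactions and commuting NSI

Take a stationary medium in a convex region of diameter $L$. Let the rays be its chords, distributed uniformly in direction and impact parameter. The average of a line integral is then the mean chord length times the average of the integrand over positions and directions. So (S) holds if, at each point, the angular average of $\|\Pi_wB\|_2$ is at most $gw$. For a source whose density of rays is at most $\beta$ times the uniform one, $Q_*$ is multiplied by $\beta$.

Suppose that one constant unitary matrix $U$ diagonalizes all the $A^\mu$, with eigenvalues $A^\mu_\alpha$. This class includes:

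- Standard Model matter with any number of streams and any polarization;
- flavor-diagonal neutrino backgrounds and flavor-diagonal NSI added to such matter;
- the neutron medium of [6] with any NSI matrix.

Define $F^\mu_{\alpha\beta}=A_\alpha^\mu+\eta A_\beta^\mu$ and $\tilde\kappa=U\kappa U^T$. After the map $X\mapsto UXU^T$, the operator $\mathcal L$ multiplies the entry $(\alpha,\beta)$ by $F^0-\mathbf n\cdot\mathbf F$, and the corresponding entry of $B$ is $F_\perp\tilde\kappa_{\alpha\beta}$.

For isotropic $\mathbf n$, the product $\mathbf n\cdot\mathbf F$ is uniformly distributed on $[-|\mathbf F|,|\mathbf F|]$. The fraction of directions with $|F^0-\mathbf n\cdot\mathbf F|\le w$ is therefore at most $w/|\mathbf F|$, while $|F_\perp|\le|\mathbf F|$. The strength of the current cancels. Since $\sum_{\alpha\beta}|\tilde\kappa_{\alpha\beta}|\le N\|\kappa\|_2$, condition (S) holds with

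$$
g=N\|\kappa\|_2
$$

for every medium of this class.

Now let $|\mathbf F_{\alpha\beta}|\le a_*$, so that we may take $B_0=a_*\|\kappa\|_2$. Suppose that on each ray each of the functions $F^0-\mathbf n\cdot\mathbf F$, $\mathbf e_1\cdot\mathbf F$ and $\mathbf e_2\cdot\mathbf F$ has at most $k$ monotonic pieces.

The function $x/(x^2+\delta^2)$ has maximum $1/2\delta$ and total variation $2/\delta$ on the real line. The variation of $F_\perp$ along a ray is at most $4ka_*$. Each entry of $X_\delta$ thus has variation at most $4ka_*|\tilde\kappa_{\alpha\beta}|/\delta$, and (R) holds with $K_0=4kN$. We arrive at

$$
Q_*=\frac{5\pi}{2}N\Big(1+4kN+\frac{\Delta m^2L}{4E}\Big)\sum_i\Big(\frac{m_i}{2E}\Big)^2a_*L . \tag{20}
$$

Neither the size of $A^0$ nor the steepness of the profile enters. Extended plateaus on resonance are allowed. The sweep of Step 5 with equal masses satisfies (S) and (R) with the same constants and $k=1$. The dependence on $m/E$ and $a_*L$ is therefore optimal up to the logarithm.

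For currents of the size given in Sec. 3, Dirac neutrinos and $k=10$, Eq. (20) gives $Q_*\approx2\times10^{-4}$. Then $\overline P\le2\times10^{-3}$, and fewer than one ray in two thousand has $P>1/2$.

## 6. The probability of oscillations with non-commuting NSI

Theorem 1 already allows non-commuting couplings. Theorem 2 extends to them as follows.

**Condition (R).** Let $A^\mu$ consist, along each ray, of $k$ polynomial pieces of degree at most $d$, with $d\ge1$. On each piece, the real and imaginary parts of the $N^2$ entries of $X_\delta$ are ratios of real polynomials of degree at most $2dN^2$. Each of these functions has at most $4dN^2$ intervals of monotonicity, with variation at most $B_0/\delta$ on each interval. Thus $K_0=8kdN^4$.

**Condition (S)** holds in either of two cases.

(i) At each point $\mathbf A=a\,\mathbf e$, where $\mathbf e$ is a unit vector and $a$ is a positive definite matrix with $a_{\max}/a_{\min}\le\rho$. Both may vary in space, and $A^0$ is arbitrary. By Weyl's monotonicity theorem, the ordered eigenvalues of $V$ decrease with $\mathbf n\cdot\mathbf e$ at a rate of at least $a_{\min}$. The fraction of directions with $\Pi_w\ne0$ is then at most $N^2w/[(1+\eta)a_{\min}]$. Since $\|B\|_2\le(1+\eta)a_{\max}\|\kappa\|_2$, we get $g=N^2\rho\,\|\kappa\|_2$.

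(ii) The medium is arbitrary, but the ensemble includes a constant flavor-universal shift of $A^0$, uniformly distributed in an interval of width $\Delta$. The shift leaves $B$ unchanged and translates all $N^2$ eigenvalues of $\mathcal L$. Hence $g=2N^2B_0/[(1+\eta)\Delta]$.

Some condition of this kind is necessary, as the following exact solution shows. Take two Dirac neutrinos of equal mass $m$ in a uniform medium with

$$
A^\mu=a_0\,(1,\boldsymbol\sigma), \tag{21}
$$

where the Pauli matrices act on flavor. Four streams with linearly independent four-velocities and suitable matrices $C_f$ produce this potential. Let $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$ be the eigenvectors of $\mathbf n\cdot\boldsymbol\sigma$ with eigenvalues $+1$ and $-1$. Up to a phase in $B$,

$$
V=2a_0\,|\!\downarrow\rangle\langle\downarrow\!|,\qquad B=\frac{ma_0}{E}\,|\!\uparrow\rangle\langle\downarrow\!| .
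$$

The left-handed state $|\!\uparrow\rangle$ and the right-handed state $|\!\downarrow\rangle$ are degenerate and coupled for every direction. For an isotropic flux of electron neutrinos,

$$
\overline{P_{\nu_e^L\to\nu^R}}(t)=\frac12\sin^2\frac{ma_0t}{E}. \tag{22}
$$

Half of the flux is converted at a time when $(m/2E)^2a_0t=\pi m/8E\ll1$. By case (ii), this behavior requires a fine-tuned potential, and we do not propose it as a realistic one.

## 7. Summary

We have extended the calculation of spin oscillations in transversal currents from two levels in one uniform stream to all $2N$ spin-flavor states in a medium with several currents, where resonances occur.

For a definite current along a fixed axis, Eq. (4) gives the optimal limit on the conversion integrated over directions. It holds for Dirac and Majorana neutrinos, with NSI and with any time dependence. In this geometry neither profile shaping nor nonlinear feedback improves on a linear Landau–Zener sweep, up to a relative correction $4\xi^2$. For three-dimensional flows, Eqs. (16) and (20) give the same dependence on the neutrino mass and the current column, up to a logarithm. Equation (22) shows that tuned non-commuting NSI can make all directions resonant at once.

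The three-dimensional limit grows with the number of oscillations of the profile, so it is not informative for a medium that fluctuates on microscopic scales. Effects beyond the mean field [17] are also outside this analysis.
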